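\documentclass[11pt,a4paper]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\begin{center}\bf #1\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Pitch of many partials: A mean-motion perspective}
\vspace{0.5cm}

\begin{bfseries}
\noindent\small
More than two centuries ago Lagrange, studying the drift of planetary orbits,
asked how fast a sum of rotating vectors turns on average. A listener presented
with an inharmonic sound faces a similar problem, for one pitch must be drawn
from partials that agree on no fundamental. Dynamical-systems theory has offered
an answer for two partials of frequencies $\omega_j$ and harmonic numbers $k_j$:
the three-frequency resonance $(\omega_1+\omega_2)/(k_1+k_2)$. That answer rests
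on a hypothesis about the ordering of resonances, it contains no amplitudes, and
the pair of partials has to be selected by hand. What does a nonlinear oscillator
do when it receives all the partials at once? Here we prove that, for any number
of unequal and separately mistuned partials, it runs close to the weighted mediant
$\sum W_j\omega_j/\sum W_jk_j$. For linear transmission, $W_j$ is the probability
that partial $j$ is stronger than the resultant of the others, as in Weyl's
solution of Lagrange's problem. With a drive strong compared with the beat rates,
the law is asymptotically exact for a single oscillator at narrow relative
bandwidth, and for a slowly self-tuning oscillator at all harmonic numbers. It
contains the known pitch-shift lines, allows for combination tones, and predicts
how the influence of each partial depends on the levels of all of them.
\end{bfseries}
\vspace{0.3cm}

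A voice or a musical instrument delivers many partials to the ear. They differ in
strength, they fluctuate, and they need not be exact multiples of one frequency.
Nevertheless we usually hear a single pitch. The share that each partial has in
this percept can be measured by mistuning it slightly and recording how far the
pitch moves. Such experiments show that several partials contribute, to different
degrees, and that the contribution of a partial depends on its level relative to
its neighbours \cite{moore}. A theory of pitch must therefore say how the partials
are combined and what fixes their shares.

\head{The Shift of the Residue}

Schouten et al.\ \cite{schouten} displaced successive harmonics $kg,(k+1)g,\ldots$
of a missing fundamental $g$ by a common amount $\Delta$, and found that the pitch
moves along a line
\begin{equation}\label{line}
P=g+\Delta/\kappa .
\end{equation}
The difficulty lies in the effective harmonic number $\kappa$. It is generally not
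that of the middle partial, and for high harmonics it can fall below $k$, which is
attributed to combination tones \cite{smoorenburg}. Goldstein \cite{goldstein}
treated pitch as statistical estimation, with a variance to be supplied for each
partial. Cartwright, Gonz\'alez and Piro \cite{cgp99,cgp01} proposed instead that
it is the response frequency of a forced dynamical system. They kept two partials,
and supposed the response to be the widest resonance between the subharmonics
$\omega_1/k$ and $\omega_2/(k+1)$. A generalized Farey rule, supported by
simulations and electronic experiments \cite{3freq}, identifies this resonance as
\begin{equation}\label{mediant}
P=(\omega_1+\omega_2)/(2k+1).
\end{equation}
Other pairs of harmonic numbers gave them secondary and tertiary lines near $g/2$
and $g/4$. To follow the data at high and low $k$ they changed the pair of partials
according to a window of dominance.

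Chialvo et al.\ \cite{chialvo} obtained $\kappa=k+(N-1)/2$ for $N$ equal, equally
spaced partials, from the peaks of the waveform and from simulations of a noisy
threshold. Gomez and Stoop \cite{gomez} reproduced measured slopes with a
computational model of the cochlea. They remark that the centre $\kappa$ in
Eq.~(\ref{line}) is only loosely defined, and that formulae of this type assume
equal amplitudes. Oscillators have also been analysed under one periodic force
\cite{kim}, two competing forces \cite{breban}, and a modulated force
\cite{lingnau}. We know of no derivation of the response frequency for an arbitrary
number of unequal, separately mistuned partials.

\head{A Mean-Motion Perspective}

Write the partials as $z_j=\xi_j(t)e^{i\omega_jt}$, $j=1,\ldots,N$, with complex
envelopes $\xi_j$. Let them lie near the harmonics $k_j$ of a reference frequency
$\omega_0$, with mistunings $b_j=\omega_j-k_j\omega_0$. When a stable limit cycle of
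frequency $\Omega$ near $\omega_0$ is weakly forced by this sound, its phase obeys
\begin{equation}\label{osc}
\dot\phi=\Omega+K\im Q(z_1e^{-ik_1\phi},\ldots,z_Ne^{-ik_N\phi})
\end{equation}
(derivations and proofs are collected in the Appendix). For linear transmission
$Q=z_1+\cdots+z_N$, the gains of the ear and of the oscillator being absorbed into
the envelopes. More generally, $Q$ may be any polynomial in the $z_j$ and $\bar z_j$
with $Q(e^{i\psi}z)=e^{i\psi}Q(z)$. This admits combination tones such as
$z_1^2\bar z_2$, at $2\omega_1-\omega_2$. We choose the unit of time so that
$|b_j|\le1$, and consider two kinds of stimulus.

For \emph{steady} partials the $\xi_j$ are constant, and the differences
$b_2-b_1,\ldots,b_N-b_1$ are rationally independent, as they are for almost all
mistunings.

For \emph{fluctuating} partials the frequencies are unrestricted, and $\xi(t)$ is a
stationary mixing random process with continuously differentiable paths and with all
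moments of $\xi$ and $\dot\xi$ finite. Its law is unchanged if each $\xi_j$ is
multiplied by its own constant phase factor, and at any instant $(\xi,\dot\xi)$ and
$(\xi,-\dot\xi)$ have the same distribution. Examples are smooth, symmetric bands of
Gaussian noise, and tones of fixed amplitude with independent frequency jitter. The
fluctuations may belong to the sound or arise in the auditory channels.

Now let $y_1,\ldots,y_N$ be independent, uniformly distributed phases, and put
\[
A=Q(\xi_1e^{iy_1},\ldots,\xi_Ne^{iy_N}).
\]
Brackets and probabilities refer to these phases and to the envelopes together. We
assume throughout that deep nulls are rare:
\begin{equation}\label{nulls}
\Pr(|A|<r)\le \mbox{const}\times r^p\qquad\mbox{for some }p>1.
\end{equation}
For linear transmission this holds for any $N\ge3$ partials with amplitudes bounded
away from zero, for independent partials of which one has a bounded probability
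density in the complex plane, and for two steady partials of unequal amplitude.

The weight of partial $j$ is the mean number of turns that $A$ makes about the
origin as $y_j$ goes through one cycle. With $\partial_j=\partial/\partial y_j$,
\begin{equation}\label{weights}
W_j=\av{\im(\partial_jA/A)}.
\end{equation}
Since $\sum_j\partial_jA=iA$, the weights sum to one. The law that we shall establish is
\begin{equation}\label{law}
P=\frac{W_1\omega_1+\cdots+W_N\omega_N}{W_1k_1+\cdots+W_Nk_N}.
\end{equation}
We call the denominator $\kappa$ and take it to be positive, as it always is for
linear transmission. In that case $A$ moves with $y_j$ on a circle of radius
$|\xi_j|$ about the resultant $S_j=\sum_{l\ne j}\xi_le^{iy_l}$ of the other partials.
The circle encloses the origin if its radius exceeds $|S_j|$, so
\begin{equation}\label{weyl}
W_j=\Pr(|\xi_j|>|S_j|).
\end{equation}

These weights are classical. Bohl \cite{bohl}, for three vectors, and Weyl
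\cite{weyl}, for any number, showed that a sum of vectors rotating with independent
frequencies turns at the mean rate $\sum W_j\omega_j$. Averages of instantaneous
frequency have also been used to describe the pitch of narrow two-tone complexes
\cite{feth}. What has to be proved is that an oscillator obeys Eq.~(\ref{law}), and
there are two obstacles. The oscillator loses track of the stimulus at every deep
null, however strongly it is driven. Moreover, its own phase enters the relative
phases in Eq.~(\ref{osc}), so it might select unrepresentative ones. We shall bound
the effect of both.

\head{Results}

The first result concerns Eq.~(\ref{osc}) as it stands. The relevant parameters are
the strength of the drive, $\Lambda=\kappa K$, and the relative bandwidth,
$\eta=\max_j|k_j/\kappa-1|$. Fix a number $\sigma$ with $0<\sigma<\min(1,p-1)$.

\medskip\noindent{\bf Theorem 1.}
{\it Let the partials be steady or fluctuating, and let $\Lambda\ge1$. Let
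$\kappa|\Omega-\omega_0|\le\sqrt\Lambda$, where $\Omega$ may vary in time within this
range. Then with probability one, from every initial phase,
\begin{equation}\label{thm1}
\limsup_{T\to\infty}\ \kappa\left|\frac{\phi(T)}{T}-P\right|
\le C\Lambda^{-\sigma/2}+R(\Lambda,\eta),
\end{equation}
where $R\to0$ as $\eta\to0$ at fixed $\Lambda$. The constant $C$ and the function $R$
depend only on $Q$, the envelope statistics, the $b_j$, and $\sigma$.}
\medskip

To appreciate the precision, take $\omega_0=P$ and $\max|b_j|=1$. The subharmonics
$\omega_j/k_j=P+b_j/k_j$ then span an interval of length of order $1/\kappa$; for two
partials this is the interval in which Eq.~(\ref{mediant}) was sought. The theorem
locates the response to an arbitrarily small fraction of this interval. It also shows
that the response is common to a range of intrinsic frequencies wider than the
interval by a factor of order $\sqrt\Lambda$.

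Narrow bandwidth means high harmonic numbers. This restriction disappears if the
oscillator corrects its phase quickly and its frequency slowly, as do adaptive
oscillators proposed for rhythm perception \cite{large}. Let $\phi$ generate a
template with phases $k_j\phi+\psi$. The common offset $\psi$ follows the sound, and
its accumulated turns retune the template:
\begin{equation}\label{loop}
\dot\psi=\Lambda\im\!\left[e^{-i\psi}Q(z_1e^{-ik_1\phi},\ldots,z_Ne^{-ik_N\phi})\right],
\qquad \dot\phi=U(\gamma\psi).
\end{equation}
Here $\gamma>0$, and $U$ is any bounded, nondecreasing function with Lipschitz constant
at most one whose range contains $P$. The unit of time is now such that
$|\omega_j-k_jU|\le1$ over this range.

\medskip\noindent{\bf Theorem 2.}
{\it Let the partials be fluctuating, with arbitrary harmonic numbers, and let
$\Lambda\ge1$. Then with probability one, from every initial condition,
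\begin{equation}\label{thm2}
\limsup_{T\to\infty}\ \frac{\kappa}{T}\int_0^T|\dot\phi-P|\,dt
\le C\Lambda^{-\sigma/2}+R'(\Lambda,\gamma),
\end{equation}
where $C$ is independent of $\Lambda$ and $\gamma$, and $R'\to0$ as $\gamma\to0$ at
fixed $\Lambda$.}
\medskip

Let us see what the law gives for linear transmission. If the envelopes are
independent and identically distributed, the weights are equal by symmetry, and
\[
P=(\omega_1+\cdots+\omega_N)/(k_1+\cdots+k_N).
\]
For $N=2$ this is Eq.~(\ref{mediant}), now obtained with no hypothesis on the widths
of resonances. For equally spaced partials it is the formula of Chialvo et al., but
equal spacing is not required. If the partials are independent Gaussian bands of
powers $a_j^2$, then $|\xi_j|^2$ and $|S_j|^2$ are independent exponential variables
with means $a_j^2$ and $\sum_{l\ne j}a_l^2$. Equation (\ref{weyl}) gives
$W_j=a_j^2/\sum_la_l^2$, in keeping with the mean frequency of Gaussian noise
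\cite{rice}, and so
\[
P=\sum_ja_j^2\omega_j\Big/\sum_ja_j^2k_j .
\]

Three partials of fixed amplitudes $a_1,a_2,a_3$ are the stimulus of many classical
experiments. If one amplitude exceeds the sum of the others, that partial takes all
the weight and $P$ is its subharmonic. Otherwise the amplitudes are the sides of a
triangle. By the law of cosines $W_j=\theta_j/\pi$, where $\theta_j$ is the angle
opposite $a_j$; these are Bohl's weights. Hence
\begin{equation}\label{triangle}
P=\frac{\theta_1\omega_1+\theta_2\omega_2+\theta_3\omega_3}
{\theta_1k_1+\theta_2k_2+\theta_3k_3}.
\end{equation}
The angles vary continuously with the amplitudes. In this limit, then, the response
does not remain on any one resonance as the levels change, and no fixed Farey rule
can describe it. For example, successive harmonics with effective amplitudes
$\sqrt3:1:1$ give $P=(4\omega_1+\omega_2+\omega_3)/(6k+3)$. Under a common shift this
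coincides with Eq.~(\ref{mediant}). Mistuning the third partial alone distinguishes
the two, since Eq.~(\ref{mediant}) then predicts no change.

The whole hierarchy of pitch-shift lines also follows. Take fluctuating partials at
$\omega_j=f+(j-1)g$, and harmonic numbers $k_j=k+(j-1)m$ with $m$ a positive integer.
With $c=\sum_j(j-1)W_j$, Eq.~(\ref{law}) becomes
\begin{equation}\label{lines}
P=\frac gm+\frac{f-kg/m}{k+mc}.
\end{equation}
For $c=1/2$, the choices $(m,k)=(1,n)$, $(2,2n+1)$ and $(4,4n-1)$ give exactly the
equations of the primary, secondary and tertiary lines of ref.~\cite{cgp01}.
Equation (\ref{lines}) extends them to every level $m$ and to any number of partials,
and it identifies the effective harmonic number in Eq.~(\ref{line}) as
$\kappa=\sum W_jk_j$.

Dominance no longer requires us to choose partials. For linear transmission, the
weights are the gradient of a convex function of the logarithmic gains $x_j$ applied
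to the partials. Consequently
\begin{equation}\label{convex}
\sum_j\,[W_j(x)-W_j(x')]\,(x_j-x_j')\ge0,
\qquad
\frac{\partial W_i}{\partial x_j}=\frac{\partial W_j}{\partial x_i},
\end{equation}
the second relation holding wherever the weights are differentiable. Suppose that
successive harmonics, with envelopes that are almost surely nonzero, pass through a
window $x_j=-(k_j-k_d)^2/2w^2$. Raising $k$ by one changes $x_j$ by $-(j-1)/w^2$ plus
a term common to all partials. By the first relation $c=\kappa-k$ cannot increase. By
Eq.~(\ref{weyl}) it tends to $N-1$ far below the window and to zero far above it.
Thus $\kappa$ lags behind the stimulus as the latter crosses the window. This
produces a saturation of the slopes $1/\kappa$ like that which ref.~\cite{cgp01}
introduces by changing the pair of partials.

Combination tones can take $\kappa$ below $k$. If one term of $Q$, at frequency
$\sum n_j\omega_j$, always exceeds in modulus the sum of the rest, then $A$ winds as
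that term does and $W_j=n_j$. A dominant tone at $2\omega_1-\omega_2$ thus gives
$W=(2,-1)$ and $\kappa=k-1$. When no term dominates, Eq.~(\ref{weights}) still gives
the weights.

\head{Discussion}

The mediant of two partials turns out to be the symmetric case of a law for any
number of them. This law has the form of Goldstein's estimator \cite{goldstein},
which is Eq.~(\ref{law}) with $W_j$ proportional to $k_j$ divided by the variance
assigned to partial $j$. Here, however, the weights follow from the amplitudes
reaching the oscillator, and no statistical computation is involved. They can also be
measured, since $\partial P/\partial\omega_j=W_j/\kappa$. Equation (\ref{convex}) then
makes two predictions that require no knowledge of the gains of the ear, so long as
transmission is linear. Raising the level of a partial cannot lower its weight, and
one decibel added to partial $j$ changes the weight of partial $i$ as much as one
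decibel added to $i$ changes that of $j$. Graded, level-dependent weights are what
Moore et al.\ \cite{moore} report; we know of no test of the reciprocity.

The theorems are statements about oscillators. That the response frequency is the
pitch heard is a hypothesis, which we take from refs.~\cite{cgp99,cgp01}, and we have
fitted no data. The bounds are asymptotic, and their constants are too crude to
certify a given accuracy at physiological parameters. Perfectly steady partials with
commensurate beats, which include three or more equally spaced tones, are not covered;
for these we rely on some fluctuation between channels. Nor do we determine which line
of Eq.~(\ref{lines}) is the most salient, or describe how a grossly mistuned partial
leaves the percept. Within these limits, the question of how an oscillator shares its
response among many partials has an explicit answer.

\renewcommand{\refname}{\centering\normalsize References}
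\newpage
\head{Appendix: Mean Motion in Forced Oscillators}

\subsubsection*{The phase equation from weakly forced limit cycles}

Let a smooth system with an exponentially stable limit cycle be forced by
$\epsilon s(t)$, where $s=\re Q_0(z)$ and $Q_0$ is a polynomial of the same class as
$Q$. Suppose that $\Omega-\omega_0$ and the $b_j$ are $O(\epsilon)$, and that the
envelopes are bounded functions of $\epsilon t$ with bounded derivatives. Orbits near
the cycle stay within $O(\epsilon)$ of it after a transient, and their asymptotic
phase satisfies \cite{hi}
\[
\dot\phi=\Omega+\epsilon Z(\phi)s(t)+O(\epsilon^2),
\]
where $Z=\sum Z_ne^{in\phi}$ is the phase response curve. Put
$\phi=\omega_0t+\vartheta$. At fixed $\vartheta$ and fixed slow time $\epsilon t$, the
product $Zs$ is periodic in $t$. The primitive $v$ of its oscillating part is therefore
bounded, with bounded derivatives in $\vartheta$ and $\epsilon t$. Replacing
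$\vartheta$ by $\vartheta-\epsilon v$ leaves the mean frequency unchanged and removes
the oscillating part, up to a term that is $O(\epsilon^2)$ for all time. What remains
is Eq.~(\ref{osc}), where $KQ$ is obtained from $\epsilon Q_0$ by multiplying each
term of frequency $n\cdot\omega$ by $i\bar Z_{n\cdot k}$. In the time unit
$1/\epsilon$ the remainder is an $O(\epsilon)$ variation of $\Omega$, which Theorem~1
allows. The drive can thus be strong relative to the beats while weak relative to
$\omega_0$.

\subsubsection*{Rare nulls from independent phases}

Let $Q$ be linear. Given the amplitudes $a_j=|\xi_j|$, the characteristic function of
$A$ in the plane is $\prod_jJ_0(a_js)$. Hence, conditionally on the amplitudes,
\[
\Pr(|A|<r)\le e^{1/2}\av{e^{-|A|^2/2r^2}}
=e^{1/2}r^2\int_0^\infty e^{-r^2s^2/2}\prod_jJ_0(a_js)\,s\,ds .
\]
As $|J_0(x)|\le\min(1,x^{-1/2})$, three amplitudes bounded away from zero give
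Eq.~(\ref{nulls}) with $p=3/2$. If the partials are independent and one has a bounded
density, so has $A$, and $p=2$. For two unequal steady partials $|A|$ is bounded away
from zero.

For general $Q$, let $B$ be the time derivative of $A$ at fixed $y$; it is real-linear
in $\dot\xi$. We can choose $Y=\mbox{const}\times(1+|\xi|+|\dot\xi|)^{\deg Q}$ so that
\begin{equation}\label{Y}
1+|A|+|B|+\sum_j|\partial_jA|\le Y\qquad\mbox{for all }y.
\end{equation}
By Eq.~(\ref{nulls}), $\av{|A|^{-q}}$ is finite for $0<q<p$. Since $Y$ has all
moments, H\"older's inequality shows that
\[
C=137\,\av{Y^2|A|^{-1-\sigma}}
\]
is finite. In particular the averages (\ref{weights}) converge absolutely.

\subsubsection*{Phase tracking through nulls}

Put $r=\Lambda^{-1/2}$. Let $\chi(\rho)$ be zero for $\rho\le r$, one for
$\rho\ge2r$, and linear in between.

\medskip\noindent{\bf Lemma 1.}
{\it Let $A(t)$ be any continuously differentiable complex function, $\rho=|A|$, and
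$Y(t)\ge1+|\dot A|$. Suppose that
\[
\dot\psi=\nu(t)+\delta(t)+\Lambda\im(e^{-i\psi}A),\qquad |\nu|\le1/r .
\]
Put $I=\chi(\rho)\im(\dot A/A)$ and $M=Y^2r^2/(\rho+r)^3$. Then the change
$\Delta\psi$ over any time interval satisfies}
\begin{equation}\label{track}
\Big|\Delta\psi-\int I\,dt\Big|\le\frac{4\pi}3+135\int M\,dt+4\int|\delta|\,dt .
\end{equation}

To prove this, set $u=\arg A-\psi$ where $A\ne0$, so that
\[
\dot u=\im(\dot A/A)-\nu-\delta-\rho r^{-2}\sin u .
\]
Let $h(u)=3$ on the arc where $\sin u\le-1/2$, and $h=0$ elsewhere. The arc has length
$2\pi/3$, so $1-h$ has a periodic primitive $G$ with $|G|\le2\pi/3$. The product
$\chi G(u)$ is absolutely continuous in time, and almost everywhere
\begin{equation}\label{ident}
\dot\psi=I-\frac{d}{dt}(\chi G)+\dot\chi G+(1-\chi)\dot\psi-\chi h\dot u ,
\end{equation}
as one checks by expanding the derivative. The total derivative contributes at most
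$4\pi/3$ to the integral.

The next two terms vanish for $\rho>2r$. For $\rho\le2r$ we have
$|\dot\chi G|\le3|\dot A|/r$ and $|\dot\psi|\le3/r+|\delta|$, while $M\ge Y/27r$.
Together these terms are therefore at most $3Y/r+|\delta|\le81M+|\delta|$ in modulus.

The last term vanishes unless $\rho>r$ and $\sin u\le-1/2$. There, using
$1/r\le1/\rho+\rho/4r^2$,
\[
-\dot u\le\frac{|\dot A|}{\rho}+\frac1r+|\delta|-\frac{\rho}{2r^2}
\le\frac Y\rho-\frac{\rho}{4r^2}+|\delta| .
\]
The difference $Y/\rho-\rho/4r^2$ is positive only if $\rho<2r\sqrt Y$. In that case
$(\rho+r)^2\le9r^2Y$ and $\rho+r\le2\rho$, so $M\ge Y/18\rho$. Hence
$-\chi h\dot u\le54M+3|\delta|$ in all cases. This gives the upper bound on
$\Delta\psi-\int I$. Placing $h$ on the arc $\sin u\ge1/2$ gives in the same way
$-\chi h\dot u\ge-54M-3|\delta|$, and with it the lower bound. \hfill$\square$

\subsubsection*{Averages that are uniform in the phases}

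Along a straight path $y=\alpha+bt$ we have $\dot A=B+\sum b_j\partial_jA$, so that
$I=I_0+\sum b_jI_j$ with
\[
I_0=\chi\im(B/A),\qquad I_j=\chi\im(\partial_jA/A).
\]
Take $Y$ from Eq.~(\ref{Y}), and let $\Phi$ be any of $I_0,\ldots,I_N,M$. It is a
continuous function of $(\xi,\dot\xi,y)$, bounded by $Y^2/r$. It depends only on the
products $\xi_je^{iy_j}$ and $\dot\xi_je^{iy_j}$, and is unchanged by a common shift of
the $y_j$. Define
\[
D[\Phi]=\sup\left|\frac1H\int_0^H\Phi(\xi(t),\dot\xi(t),\alpha+bt)\,dt-\av\Phi\right| .
\]
The supremum is over $\alpha$ for steady partials, and over both $\alpha$ and $b$ for
fluctuating ones. It is this supremum that will make the feedback of the oscillator on
the relative phases harmless. We write ${\rm E}$ for expectation over the envelopes.

\medskip\noindent{\bf Lemma 2.}
{\it For fixed $\Lambda$, ${\rm E}\,D[\Phi]\to0$ as $H\to\infty$.}
\medskip

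The Fej\'er means of $\Phi$ in $y$ converge uniformly for each $(\xi,\dot\xi)$, and by
dominated convergence the expected uniform error tends to zero. By stationarity it
suffices to treat one Fourier term $\Phi_n(\xi,\dot\xi)e^{in\cdot y}$. For $n=0$ the
ergodic theorem applies. For $n\ne0$ and steady partials, $\Phi_n$ vanishes unless
$\sum n_j=0$. In that case $n\cdot b=\sum_{j\ge2}n_j(b_j-b_1)\ne0$, and the time average
is $O(1/H)$ uniformly in $\alpha$.

For $n\ne0$ and fluctuating partials, put $F(t)=\Phi_n(\xi(t),\dot\xi(t))$. Phase
invariance gives ${\rm E}F=0$, and mixing gives
$\Gamma(s)={\rm E}[F(s)\bar F(0)]\to0$ as $|s|\to\infty$. We must bound
$H^{-1}\int_0^HF(t)e^{i\lambda t}dt$ uniformly in $\lambda$, and we use the van der
Corput argument familiar from the uniform Wiener--Wintner theorem \cite{bourgain}.
Replace the integrand by its running mean over a time $L$. The error has a bound
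independent of $\lambda$, with expectation $2L\,{\rm E}|F|/H$. By the Cauchy--Schwarz
inequality, the squared modulus of the new average is at most
\[
\frac1{L^2}\int_0^L\!\!\int_0^L
\left|\frac1H\int_0^HF(t+s)\bar F(t+s')\,dt\right|ds\,ds',
\]
which is again independent of $\lambda$. As $H\to\infty$ its expectation tends, by the
mean ergodic theorem, to $L^{-2}\iint|\Gamma(s-s')|\,ds\,ds'$. This tends to zero as
$L\to\infty$. \hfill$\square$

\medskip
It remains to evaluate the means. The symmetry $\dot\xi\to-\dot\xi$ gives
$\av{I_0}=0$. Since $1-\chi\le(2r/|A|)^\sigma$ and $M\le Y^2r^\sigma|A|^{-1-\sigma}$,
for $|b_j|\le1$ we have
\[
|\av I-W\cdot b|+135\av M\le(2^\sigma+135)\,r^\sigma\av{Y^2|A|^{-1-\sigma}}
\le C\Lambda^{-\sigma/2}.
\]
Divide time into windows $[qH,(q+1)H]$, with $q$ and $H$ integers. Let $D_q$ be
$\sum_{j=0}^ND[I_j]+135D[M]$ computed on window $q$. Suppose that on this window $\psi$
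obeys the equation of Lemma~1, with $A$ evaluated along some straight path of slope $b$.
Then
\begin{equation}\label{window}
|\Delta\psi-H\,W\cdot b|\le\frac{4\pi}3+H(C\Lambda^{-\sigma/2}+D_q)+4\int|\delta|\,dt ,
\end{equation}
however the path has been chosen. The $D_q$ are constant for steady partials, and form a
stationary ergodic sequence for fluctuating ones. Their running mean therefore converges
almost surely to a number $d(H)$, which tends to zero with $1/H$ by Lemma~2.

\subsubsection*{The weighted mediant from a single oscillator}

To prove Theorem~1, put $\psi=\kappa(\phi-\omega_0t)$, $\mu_j=k_j/\kappa-1$, and
$\nu=\kappa(\Omega-\omega_0)$. Because $Q$ commutes with a common rotation,
Eq.~(\ref{osc}) becomes exactly
\[
\dot\psi=\nu+\Lambda\im(e^{-i\psi}A),\qquad y_j=b_jt-\mu_j\psi(t).
\]
In particular $|\dot\psi|\le2\Lambda Y$. On window $q$, replace $y$ by the straight path
$bt-\mu\psi(qH)$, and call the resulting error in the equation $\delta$. With integrals
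taken over the window, each phase is altered by at most $2\eta\Lambda\int Y$. By
Eq.~(\ref{Y}),
\[
\int|\delta|\,dt\le2\eta\Lambda^2\Big(\int Y\,dt\Big)^2\le2\eta\Lambda^2H\int Y^2dt .
\]
Now sum Eq.~(\ref{window}) over the windows and apply the ergodic theorem; an incomplete
last window contributes $o(T)$ almost surely. We find
\[
\limsup_{T\to\infty}\left|\frac{\psi(T)}T-W\cdot b\right|
\le C\Lambda^{-\sigma/2}+\frac{4\pi}{3H}+d(H)+8\eta\Lambda^2H\av{Y^2}.
\]
Since $W\cdot b=\kappa(P-\omega_0)$, the left side is that of Eq.~(\ref{thm1}). Let $R$ be
the infimum over $H$ of the last three terms. Choosing first $H$ large and then $\eta$
small shows that $R\to0$ as $\eta\to0$. The exceptional event of probability zero involves
only the envelopes, so the bound holds for all initial phases at once. \hfill$\square$

\subsubsection*{The weighted mediant from a self-tuning oscillator}

To prove Theorem~2, note that Eq.~(\ref{loop}) reads $\dot\psi=\Lambda\im(e^{-i\psi}A)$
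with $y_j=\omega_jt-k_j\phi$. Write $\psi_q=\psi(qH)$ and $\Omega_q=U(\gamma\psi_q)$. On
window $q$,
\begin{equation}\label{slow}
|\dot\phi-\Omega_q|\le\gamma\Lambda\int Y\,dt .
\end{equation}
Replace $y$ by the straight path through $y(qH)$ with slope $b_j=\omega_j-k_j\Omega_q$. As
before,
\[
\int|\delta|\,dt\le\gamma k_{\max}\Lambda^2H^2\int Y^2dt,\qquad k_{\max}=\max_j|k_j| .
\]
This time $W\cdot b=\kappa(P-\Omega_q)$, so
\[
\psi_{q+1}=\psi_q-\kappa H(\Omega_q-P)+\varepsilon_q ,
\]
where $|\varepsilon_q|$ is bounded by the right side of Eq.~(\ref{window}). Choose $\psi_*$
with $U(\gamma\psi_*)=P$. Then $\Omega_q-P$ is zero or has the sign of $\psi_q-\psi_*$, and
$|\Omega_q-P|\le\gamma|\psi_q-\psi_*|$. Provided that $\kappa H\gamma\le1$, it follows that
\[
|\psi_{q+1}-\psi_*|\le|\psi_q-\psi_*|-\kappa H|\Omega_q-P|+|\varepsilon_q| .
\]
Summing, $\kappa H\sum|\Omega_q-P|\le|\psi_0-\psi_*|+\sum|\varepsilon_q|$. With
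Eq.~(\ref{slow}) and the ergodic theorem, the left side of Eq.~(\ref{thm2}) is at most
\[
C\Lambda^{-\sigma/2}+\frac{4\pi}{3H}+d(H)
+\gamma\left(4k_{\max}\Lambda^2H^2\av{Y^2}+\kappa\Lambda H\av Y\right).
\]
Choosing first $H$ large and then $\gamma$ small completes the proof. \hfill$\square$

\subsubsection*{Dominance from convexity}

Let $Q$ be linear, and consider gains $x$ for which Eq.~(\ref{nulls}) holds. For fixed
$\xi\ne0$, the average over $y$ of $\log|\sum_je^{x_j}\xi_je^{iy_j}|$ is the Ronkin function
$\mathcal N(x)$ of a linear polynomial, which is convex in $x$ \cite{passare}. By Jensen's
formula the average over $y_j$ alone is $\log\max(e^{x_j}|\xi_j|,|S_j|)$, where $S_j$ now
includes the gains. Its derivative in $x_j$ is one if $e^{x_j}|\xi_j|>|S_j|$, and zero if the
inequality is reversed. Equality has probability zero, for otherwise $\av{1/|A|}$ would
diverge. Dominated convergence and Eq.~(\ref{weyl}) now show that $W$ is the gradient of the
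convex function ${\rm E}[\mathcal N(x)-\mathcal N(0)]$. The gradient of a convex function is
monotone, and its Jacobian is symmetric wherever it exists. These are the two relations
(\ref{convex}).

\end{document}
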